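\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}_0}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Predictability of the energy cascade without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of finite errors in turbulence is bounded directly from the
randomly forced Navier--Stokes equations, in two and three dimensions.
We prove that the error energy at time $t$ is at most a constant times the
sum of the initial error, an injection and dissipation term linear in $t$,
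and the energy initially held by eddies whose local turnover time is below
$t$. The perturbation is arbitrary and the constant is independent of the
Reynolds number. If the initial reference field has Kolmogorov scaling, or
the statistics of a multiplicative cascade of any intermittency, Lorenz's
linear law follows as an upper bound. If only the third-order structure
function is controlled, a logarithm appears and cannot be removed. For a
stationary two-dimensional cascade with Kolmogorov scaling, the largest finite
size Lyapunov exponent, taken with a growth factor close to one, is bounded
both above and below by multiples of $\epsilon\delta^{-2}$.
\end{abstract}

\maketitle

A turbulent flow forgets its small scales almost at once and its large scales
only slowly. The Lyapunov exponent describes the first of these facts, and it
diverges with the Reynolds number. So does the rate in the classical stability
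estimate for the Navier--Stokes equations, which is the maximum velocity
gradient. Neither explains why a forecast remains useful at large Reynolds
number \cite{PDS14}.

The accepted explanation is the error cascade of Lorenz \cite{Lorenz69}. In an
inertial range with energy flux $\epsilon$ it gives an error energy
$E_\Delta=G\epsilon t$, and for the two-dimensional inverse cascade the
closure of Leith and Kraichnan gives $G=4.19$ \cite{LK72}. Aurell {\it et al.}
\cite{ABCPV96} recast the law as a growth rate proportional to
$\epsilon\delta^{-2}$ for errors of size $\delta$, and argued within the
multifractal model that intermittency does not change it. Boffetta and
Musacchio \cite{BM01} confirmed both forms in simulations of the inverse
cascade, finding $G\simeq4.1$. Linear growth was later observed in three
dimensions \cite{BM17,BH18}, the budget of the error energy was analysed
\cite{GRV23}, and the error cascade was connected with spontaneous
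stochasticity \cite{TBM20,BMEG24}; see \cite{V26} for a recent synthesis.
In all this work the law rests on phenomenology, closure or simulation.

Rigorous bounds on the separation of two flows are known in other settings.
Bradshaw and Hudson obtain algebraic rates for rough data at fixed viscosity
\cite{BH25}. Vasseur and Yang bound the separation caused by a wall, uniformly
as the viscosity vanishes, by a term linear in time \cite{VY}. Sharp initial
rates have recently been found for Euler flows issuing from vortex sheets
\cite{Conv26}. To our knowledge there is no corresponding result for a
turbulent field known only through its statistics.

In this letter we derive Lorenz's law, as an upper bound, from the equations
of motion. The basic inequality (Theorem 1) needs no scaling hypothesis. It
involves only one of the two flows, and only at the initial time. From it we
obtain the linear law and determine how intermittency affects it (Theorem 2).
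For the inverse cascade we also obtain a matching lower bound on the largest
growth rate of finite errors (Theorem 3).

We consider two incompressible flows in a periodic box of side $L$ and
dimension $d=2$ or $3$,
\begin{equation}
\partial_t\bu_i+\bu_i\cdot\nabla\bu_i+\nabla P_i
=-\nu D^2\bu_i-\alpha\bu_i+\mathbf{f}_i ,\qquad i=1,2,
\label{ns}
\end{equation}
where $D=(-\triangle)^{p/2}$, $p\ge1$ is an integer and $\nu,\alpha\ge0$.
The model of \cite{BM01} has $d=2$ and $p=8$. The forces are solenoidal,
smooth in space, white in time with respect to a common filtration, and
independent of the initial data. Each injects energy at the mean rate
$\epsilon\ge0$. They may be identical or different. The forces and the
reference flow $\bu_1$ have zero spatial mean, and the initial data have
finite mean energy.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm per
unit volume, $\EE$ for the average at fixed initial data, and
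$\langle\cdot\rangle$ for the average over space and all realizations.
A flow is a weak solution, weakly continuous in time, such that
\begin{equation}
\tfrac12\EE\|\bu_i(t)\|^2
+\EE\int_0^t\left(\nu\|D\bu_i\|^2+\alpha\|\bu_i\|^2\right)ds
\le\tfrac12\|\bu_i(0)\|^2+\epsilon t .
\label{energy}
\end{equation}
For $d=2$ and $\nu>0$ this holds with equality by It\^o's formula \cite{KS12}.
For $d=3$ it is Leray's condition, and for $\nu=\alpha=\epsilon=0$ it defines
admissible Euler flows. The letters $C$ and $c$ denote positive numbers which
may change from line to line. They never depend on $\nu$, $\alpha$, $L$ or the
forcing.

With the usual normalization, the error energy and the error size are
\begin{equation}
E_\Delta(t)=\tfrac12\delta(t)^2=\tfrac14\langle|\bu_1-\bu_2|^2\rangle .
\end{equation}
Lorenz's argument identifies $E_\Delta(t)$ with the energy of the wavenumbers
whose turnover time is shorter than $t$. We use a local version of this
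quantity. Let $k_j=2^j$, $j\in\mathbb{Z}$, and let $\Pi_j$ be the standard
smooth Littlewood--Paley filters, supported in $k_j/2\le k\le2k_j$ and summing
to one for $k\neq0$. Put $\bv=\bu_1(0)$ and $\bv_j=\Pi_j\bv$. We define the
local turnover time and the energy of the fast eddies by
\begin{equation}
\tau_j(\bx)=\frac{1}{k_j|\bv_j(\bx)|},\qquad
\cE(T)=\sum_j\left\langle|\bv_j|^2\,\frac{T^2}{T^2+\tau_j^2}\right\rangle .
\label{fast}
\end{equation}
Let $\epsilon_\nu=\nu\langle|D\bv|^2\rangle$ be the initial viscous
dissipation, taken as zero if $\nu=0$. In a stationary state
$\epsilon_\nu\le\epsilon$.

\medskip\noindent
{\bf Theorem 1.} {\it There is a constant $C$, depending only on $p$, such
that any two flows satisfy}
\begin{equation}
\delta(t)\le e^{t/T}\delta(0)
+C\left[\cE(T)+(\epsilon+\epsilon_\nu)t\right]^{1/2},
\qquad 0\le t\le T .
\label{main}
\end{equation}

We shall remove the fast eddies from $\bv$, let the remainder evolve as a
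smooth ideal flow, and show that both $\bu_1$ and $\bu_2$ stay near it.
Splitting rough data in this way is the idea of nonlinear interpolation
\cite{Tartar72}, and a viscous version is used in \cite{BH25}. The comparison
is the relative energy method \cite{Lions96}. The difficulty is that moment
bounds allow rare violent eddies at every scale, so the cutoff must depend on
position. The Euler equations must then preserve the resulting bound on the
gradient, which they do not do for general Lipschitz data \cite{BL15}.
The following lemma meets both requirements. In it, $\cE_{\bv}$ is
(\ref{fast}) for a single realization, averaged over space only.

\medskip\noindent
{\bf Lemma.} {\it For every solenoidal $\bv\in L^2$ of zero mean and every
$T>0$ there is a smooth solenoidal solution of zero mean of
\begin{equation}
\partial_t\bg+\bg\cdot\nabla\bg+\nabla\pi+\alpha\bg=0
\label{euler}
\end{equation}
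on $[0,T]$ such that}
\begin{equation}
\|\bv-\bg(0)\|^2\le C\cE_{\bv}(T),\qquad |\nabla\bg|\le 1/T,\qquad
\|\bg\|\le C\|\bv\|,\qquad \|D\bg\|\le C\|D\bv\| .
\label{shadow}
\end{equation}

\noindent{\it Proof.}
It is enough to construct $\bg$ on $[0,cT]$ with $|\nabla\bg|\le C/T$.
One then replaces $T$ by a fixed multiple $\gamma T$, $\gamma\ge1$, and uses
$\cE_{\bv}(\gamma T)\le\gamma^2\cE_{\bv}(T)$. We may assume $\bv\ne0$.

Regard all fields as periodic on $\mathbb{R}^d$, and set
\[
W_j(\bz)=(1+k_j|\bz|)^{-1/2},\qquad \rho_j=k_j^dW_j^8,\qquad
M_j\phi(\bx)=\sup_{\by}|\phi(\by)|\,W_j(\bx-\by).
\]
Here $M_j$ is Peetre's maximal function \cite{Peetre75}. We have
$W_j(\by)W_j(\bz)\le W_j(\by+\bz)$ and $\int\rho_j/W_j\le C$. Also
$W_j\le C2^{(m-j)/2}W_m$ for $m\ge j-3$. Hence
\begin{equation}
M_j(\rho_j*|\phi|)\le CM_j\phi,\qquad
M_j\phi\le C2^{(m-j)/2}M_m\phi\quad(m\ge j-3).
\label{peetre}
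\end{equation}
Let $\PP$ be the projector on solenoidal fields and
$\tilde\Pi_j=\Pi_{j-1}+\Pi_j+\Pi_{j+1}$. The kernels of $\Pi_j$,
$\tilde\Pi_j$, $\Pi_j\PP$ and $\Pi_m\tilde\Pi_j\PP$ are rescaled Schwartz
functions, bounded by $C\rho_j$. The last one vanishes unless $|m-j|\le2$.
We measure smoothness by
\begin{equation}
N[\bg]=\sup_{\bx}\sum_jb_j(\bx),\qquad b_j=k_jM_j\bg_j,\qquad
\bg_j=\Pi_j\bg .
\end{equation}
By (\ref{peetre}), $\sum_j|\nabla\bg_j|\le CN[\bg]$. Summing over scales
before taking the supremum allows different scales to dominate at different
points. A related norm, built from local oscillations, was used for the Euler
equations by Chae and Wolf \cite{CW19}.

{\it Removal of the fast eddies.} Put $a_j=T/\tau_j$ and $c_j=\min(1,a_j)$.
We keep shell $j$ only on the set
\[
\Omega_j=\left\{\by:\ a_j(\by)\le1,\quad
M_mc_m(\by)\le2^{-(j-m)/4}\ \text{for all } m<j\right\},
\]
and define $\bg(0)=\sum_j\tilde\Pi_j\PP(1_{\Omega_j}\bv_j)$. Some $M_mc_m$ has
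a positive minimum, so $\Omega_j$ is empty for large $j$ and $\bg(0)$ is a
trigonometric polynomial. Since the filters have bounded overlap,
$\|\bg(0)\|\le C\|\bv\|$ and $\|D\bg(0)\|\le C\|D\bv\|$.

Fix $\bx$ and let $\beta_j=M_j(1_{\Omega_j}a_j)(\bx)\le1$. For $m<j$,
$\by\in\Omega_j$ and any $\bz$, the inequality $W_j\le W_m$ gives
\[
c_j(\by)W_j(\bx-\by)\;c_m(\bz)W_m(\bx-\bz)
\le c_m(\bz)W_m(\by-\bz)\le2^{-(j-m)/4}.
\]
Thus $\beta_j\beta_m\le2^{-|j-m|/4}$, and at most $1+8\log_2(1/s)$ of the
$\beta_j$ exceed a given $s\in(0,1)$. Integration over $s$ gives
$\sum_j\beta_j\le1+8/\ln2$. With (\ref{peetre}) we conclude that
\begin{equation}
N[\bg(0)]\le C/T .
\label{N0}
\end{equation}

{\it Energy removed.} Let $\Phi(a)=a^4/(1+a^2)$, and let a bar denote the
space average. Then
$\cE_{\bv}(T)=\sum_j(k_jT)^{-2}\,\overline{\Phi(a_j)}$. As
$\bv=\sum_j\tilde\Pi_j\PP\bv_j$, bounded overlap gives
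\[
\|\bv-\bg(0)\|^2\le C\sum_j(k_jT)^{-2}\,
\overline{a_j^2\,(1-1_{\Omega_j})} .
\]
Where $a_j>1$ we have $a_j^2\le2\Phi(a_j)$. At every other point outside
$\Omega_j$ we have $a_j\le1$ and $k_j^{-2}<k_m^{-2}(M_mc_m)^8$ for some $m<j$.
Summing the geometric series in $j$ for each $m$, we find that these points
contribute at most $C\sum_m(k_mT)^{-2}\,\overline{(M_mc_m)^8}$.

The function $\Phi$ is increasing and convex on $a\ge0$, and
$\Phi(\gamma a)\le\gamma^4\Phi(a)$ for $\gamma\ge1$. Moreover
$c_m^8\le2\Phi(a_m)$, and $a_m\le C\rho_m*a_m$ because
$\bv_m=\tilde\Pi_m\bv_m$. Jensen's inequality therefore gives
$c_m(\by)^8\le C[\rho_m*\Phi(a_m)](\by)$. Multiply by $W_m(\bx-\by)^8$ and use
$W_m(\bx-\by)^8\rho_m(\by-\bz)\le\rho_m(\bx-\bz)$. The result is
\[
(M_mc_m)^8\le C\rho_m*\Phi(a_m).
\]
Its space average proves the first inequality in (\ref{shadow}).

{\it Evolution.} Let $\bg$ be the local smooth solution of (\ref{euler}).
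For a given $j$ write $\bg_<=\sum_{m\le j-4}\bg_m$ and $\bg_>=\bg-\bg_<$.
The filter $\Pi_j$ annihilates both $\bg_<$ and $\bg_<\cdot\nabla\bg_<$, so
\[
(\partial_t+\bg\cdot\nabla+\alpha)\bg_j=\mathbf{Q}_j\equiv
[\bg\cdot\nabla,\Pi_j\PP]\,\bg_>-\Pi_j\PP(\bg_>\cdot\nabla\bg_<).
\]
If $K_j$ is the kernel of $\Pi_j\PP$, the commutator term at $\by$ equals
\[
\int\left\{[\bg(\by)-\bg(\bz)]\cdot\nabla K_j(\by-\bz)\right\}
\bg_>(\bz)\,d\bz .
\]
Now $|\bz||\nabla K_j(\bz)|\le C\rho_j(\bz)$, and both $|\nabla\bg|$ and
$|\nabla\bg_<|$ are at most $CN$, where $N=N[\bg(t)]$. Hence
$|\mathbf{Q}_j|\le CN\rho_j*|\bg_>|$, and (\ref{peetre}) gives
\[
k_jM_j\mathbf{Q}_j\le CN\sum_{m\ge j-3}2^{-(m-j)/2}b_m .
\]
Along two particle paths $\bx(t)$, $\by(t)$ of $\bg$, the logarithmic
derivative of $W_j(\bx-\by)$ is at most $CN$. We integrate the derivative of
$k_j|\bg_j(\by)|W_j(\bx-\by)$ and take the supremum over the path $\by$:
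\[
b_j(\bx(t),t)\le b_j(\bx(0),0)
+C\int_0^tN(s)\sum_{m\ge j-3}2^{-(m-j)/2}b_m(\bx(s),s)\,ds .
\]
Summation over $j$ yields $N(t)\le N(0)+C\int_0^tN^2ds$. By (\ref{N0}),
$N\le C/T$ for $t\le cT$, as long as the solution exists.

A smooth Euler flow can be continued while $\nabla\bg$ is bounded. Its energy
does not increase, and
$\frac{d}{dt}\|D\bg\|\le C\|\nabla\bg\|_\infty\|D\bg\|$ \cite{MB02}. The last
constant is independent of $L$ by scaling. Friction changes none of this,
since it is removed by the factor $e^{-\alpha t}$ and a change of time.
The lemma follows. $\square$

\medskip\noindent{\it Proof of Theorem 1.}
Fix the initial data. For later use, let $\bh$ be any smooth solenoidal field,
independent of the forcing, which satisfies (\ref{euler}) with a right-hand
side $\bF$. Put $\bw=\bu_i-\bh$. Testing (\ref{ns}) with $\bh$ gives
\[
\frac{d}{dt}\EE(\bu_i,\bh)=\EE\left[(\bw\cdot\nabla\bh,\bw)
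-\nu(D\bu_i,D\bh)-2\alpha(\bu_i,\bh)+(\bF,\bu_i)\right].
\]
We combine this with (\ref{energy}), with the energy balance of $\bh$, and
with $(D\bu_i,D\bh)-\|D\bu_i\|^2\le\frac14\|D\bh\|^2$. This gives
\begin{equation}
\EE\|\bw(t)\|^2\le\|\bw(0)\|^2+2\epsilon t+\EE\int_0^t
\left(2\|\nabla\bh\|_\infty\|\bw\|^2+2\|\bF\|\|\bw\|
+\frac{\nu}{2}\|D\bh\|^2\right)ds .
\label{rel}
\end{equation}
For $\bh=\bg$ and $\bF=0$, Gronwall's lemma and (\ref{shadow}) give
\[
\EE\|\bu_i(t)-\bg(t)\|^2\le e^{2t/T}
\left[\|\bu_i(0)-\bg(0)\|^2+C(\epsilon+\nu\|D\bv\|^2)t\right].
\]
By the triangle inequality,
\[
\left(\EE\|\bu_1(t)-\bu_2(t)\|^2\right)^{1/2}\le e^{t/T}\|\bv-\bu_2(0)\|
+C\left[\cE_{\bv}(T)+(\epsilon+\nu\|D\bv\|^2)t\right]^{1/2}.
\]
The root mean square over the initial data gives (\ref{main}). $\square$

\medskip
It remains to evaluate $\cE$, which is a property of a single snapshot. Let
$S_q(\bl)=\langle|\bv(\bx+\bl)-\bv(\bx)|^q\rangle$. We consider three
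alternative hypotheses, in which $\epsilon_0$ has the dimensions of a flux.

(a) {\it Kolmogorov bound.} For one $q>3$ and all $\bl$,
$S_q(\bl)\le(\epsilon_0|\bl|)^{q/3}$. This is the scaling observed in the
inverse cascade, with $\epsilon_0$ of order $\epsilon$ \cite{BCV00}.

(b) {\it Multiplicative cascade.} The shells below some $j_0$ are empty. For
$n\ge0$ the amplitude $|\bv_{j_0+n}|$, sampled over space and realizations,
is stochastically dominated by $U_0\mu_1\cdots\mu_n$. The factors are
independent and nonnegative, the $\mu_n$ have a common law with
$\langle\mu^3\rangle=1/2$, and $\epsilon_0=k_{j_0}\langle U_0^3\rangle$. This
covers the $\beta$, log-normal and log-Poisson models \cite{Frisch95}.

(c) {\it Third-order bound.} For some length $\ell_0$ and all $\bl$,
$S_3(\bl)\le\epsilon_0\min(|\bl|,\ell_0)$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\bar\epsilon=\epsilon_0+\epsilon+\epsilon_\nu$.
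Under (a) or (b), $\cE(T)\le C\epsilon_0T$ for all $T$. Consequently, for
every second flow and all $t\ge0$,
\begin{equation}
E_\Delta(t)^{1/3}\le E_\Delta(0)^{1/3}+(G_*\bar\epsilon\,t)^{1/3}.
\label{lorenz}
\end{equation}
The number $G_*$ depends only on $p$ and $q$ in case (a), and only on $p$ in
case (b). Under (c), with $T_0=\epsilon_0^{-1/3}\ell_0^{2/3}$,
\begin{equation}
E_\Delta(t)\le CE_\Delta(0)+C\bar\epsilon\,t\left[1+\ln_+(T_0/t)\right],
\label{log}
\end{equation}
and the logarithm cannot be replaced by a function of slower growth.}

\medskip\noindent{\it Proof.}
In case (a) we may take $q\le4$, by H\"older's inequality. The kernel of
$\Pi_j$ has zero integral, so Minkowski's inequality gives
$\langle|\bv_j|^q\rangle\le C(\epsilon_0/k_j)^{q/3}$. Since
$a^2/(1+a^2)\le\min(1,a^{q-2})$, the $j$th term of (\ref{fast}) is at most
\[
C\epsilon_0T\min(z_j^{-1},z_j^{q-3}),\qquad z_j=\epsilon_0^{1/3}k_j^{2/3}T .
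\]
The sum is at most $C\epsilon_0T/(q-3)$. In case (c) the same argument gives
the bound $C\epsilon_0T\min(z_j^{-1},1,k_j\ell_0)$. Summing it and taking
$T=t$ in (\ref{main}) proves (\ref{log}).

In case (b) the summand of (\ref{fast}) is $k_jT|\bv_j|^3a_j/(1+a_j^2)$. It
increases with $|\bv_j|$, so we may substitute the dominating product. Fix
$U_0>0$ and reweight the law of each multiplier by the probability density
$2\mu^3$. Since $a/(1+a^2)\le e^{-|\ln a|}$, the sum is at most
$k_{j_0}U_0^3T$ times the reweighted mean of
\[
\sum_{n\ge0}\exp\left(-\left|X_n+\ln(k_{j_0}U_0T)\right|\right),\qquad
X_n=\sum_{i=1}^n\ln(2\mu_i).
\]
Under the new law the mean of $(2\mu)^{-3}$ is at most $1/4$, so $X_n\le1$ has
probability at most $e^34^{-n}$. By the Markov property at the first visit,
the walk $X_n$ visits any unit interval at most $4e^3/3$ times on average.
The mean of the displayed sum is thus bounded by an absolute constant.
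Averaging over $U_0$ gives $\cE(T)\le C\epsilon_0T$.

Given this bound, choose
$T=\max\{t,\,[t\delta(0)]^{2/3}\bar\epsilon^{-1/3}\}$ in (\ref{main}) and use
$e^{t/T}\le1+2t/T$. We obtain
\[
\delta(t)\le\delta(0)+C[\bar\epsilon t\,\delta(0)]^{1/3}
+C(\bar\epsilon t)^{1/2}
\le\left[\delta(0)^{2/3}+C(\bar\epsilon t)^{1/3}\right]^{3/2},
\]
which is (\ref{lorenz}).

To see that the logarithm is needed, take $L=2\pi$ and
$\nu=\alpha=\epsilon=0$. Choose $n\in\{1,\dots,J\}$ with probability $4^n/Z$,
where $Z=\sum_{n=1}^J4^n$. In coordinates $(x,y)$, consider the exact
solutions
\[
\bu_1=2^{-n}\left(\sin2^ny,\,0\right),\qquad
\bu_2=2^{-n}\left(\sin(2^ny-\sigma t),\,\sigma\right).
\]
We have $S_3(\bl)\le Z^{-1}\sum_n4^n\min(2^{1-n},|\bl|)^3$, so (c) holds with
$\ell_0=1$ and $\epsilon_0=C/Z$. On the other hand
\[
E_\Delta(0)=\frac{\sigma^2J}{4Z},\qquad
E_\Delta(\pi/\sigma)=\frac{(2+\sigma^2)J}{4Z}.
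\]
Whatever the constant in (\ref{log}), for a fixed small $\sigma$ the first
term accounts for less than half of $E_\Delta(\pi/\sigma)$. The factor
multiplying $\epsilon_0t$ must therefore grow at least like $J$ as
$J\to\infty$, and $\ln(T_0/t)\sim(J/3)\ln4$. $\square$

\medskip
As the initial error tends to zero, (\ref{lorenz}) becomes
$E_\Delta(t)\le G_*\bar\epsilon t$, however large the Lyapunov exponent may be.
Case (b) proves, as an upper bound, the insensitivity to intermittency
proposed in \cite{ABCPV96}. Even the constant is independent of the law of the
multipliers. Case (c) shows that linear scaling of $S_3$ alone is not enough
for this conclusion.

Under the condition $\cE(T)\le C\epsilon_0T$, the linear rate is optimal in
the class of flows considered. Take for $\bu_1$ the steady flat vortex sheets
separating two streams of velocity $\pm U$. At distance $s$ from the sheets
$|\bv_j|\le CU/(1+k_js)$. The $j$th term of (\ref{fast}) is then at most
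$CU^2(k_jL)^{-1}\min[1,(k_jUT)^2]$, and $\cE(T)\le CU^3T/L$. Sz\'ekelyhidi
\cite{Sz11} constructed admissible Euler flows $\bu_2$ with the same initial
data which, for short times, equal $\bu_1$ outside layers of width $O(Ut)$ and
lose energy at a constant rate of order $U^3/L$. Taking norms on those layers,
we get $\|\bu_1-\bu_2\|\ge(\|\bu_1\|^2-\|\bu_2\|^2)/(2\|\bu_1\|)$. Hence
$E_\Delta(t)\ge cU^3t/L$, although $E_\Delta(0)=0$.

We now express these results through the finite size Lyapunov exponent
\cite{ABCPV96}. Fix a growth factor $r>1$. For a pair of flows with
$\delta(0)=\delta$, let $T_r$ be the first time at which
$\delta(t)\ge r\delta$, and put $\lambda(\delta)=\ln r/T_r$. Under (a) or (b),
(\ref{lorenz}) gives
\begin{equation}
\lambda(\delta)\le\frac{2G_*\ln r}{(r^{2/3}-1)^3}\;
\bar\epsilon\,\delta^{-2}.
\label{upper}
\end{equation}

In \cite{BM01} the time $T_r$ is instead measured in each realization and then
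averaged. For $d=2$ and $\nu>0$ the bound holds for that definition too, with
another constant, if every realization starts with error size $\delta$.
Indeed, It\^o's formula for $e^{-2t/T}\|\bu_i-\bg\|^2$ and optional stopping
show that (\ref{main}), and hence (\ref{lorenz}), also bounds the root mean
square error at the random time $\min(T_r,t)$. For
$t=c(r)\delta^2/\bar\epsilon$ this error is at most $(1+r)\delta/2$. The
probability that $T_r\le t$ is then at most $[(1+r)/2r]^2<1$, so
$\langle T_r\rangle\ge c'(r)\delta^2/\bar\epsilon$.

In the inverse cascade the order of (\ref{upper}) is attained. Let
$\lambda_{\max}(\delta)$ be the supremum of $\lambda(\delta)$, in the first
definition, over all initial errors of size $\delta$.

\medskip\noindent
{\bf Theorem 3.} {\it Let $d=2$, $\nu>0$ and $\mathbf{f}_1=\mathbf{f}_2$.
Suppose that $\bu_1$ is statistically stationary and homogeneous, that it
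satisfies (a) with $\epsilon_0=B\epsilon$, and that
$S_2(\bl)\ge b(\epsilon|\bl|)^{2/3}$ with $b>0$ in an inertial range
$\ell_f\le|\bl|\le\ell_\alpha$. There are $r_0>1$, $C$ and $c$, depending only
on $p,q,B,b$, such that for $1<r\le r_0$
\begin{equation}
A_-\,\epsilon\,\delta^{-2}\le\lambda_{\max}(\delta)\le
A_+\,\epsilon\,\delta^{-2}
\qquad\text{when}\qquad
C(\epsilon\ell_f)^{1/3}\le\delta\le c(\epsilon\ell_\alpha)^{1/3}.
\label{two}
\end{equation}
The numbers $A_\pm>0$ depend only on $p,q,B,b$ and $r$.}

\medskip\noindent{\it Proof.}
The upper bound is (\ref{upper}), with $\bar\epsilon\le(B+2)\epsilon$. For the
lower bound we use decorrelation by sweeping \cite{Kraichnan64}, and show that
all other effects are smaller. Let $\kappa=2\pi/L$, $V=2\delta$ and
\[
\bu_2(0)=\bv+V\sin(\kappa y)\,\be_x,\qquad T=\eta V^2/\epsilon,
\]
where $\eta\le1$ will be fixed below. Until then no constant depends on
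$\eta$.

Put $U^2=\langle|\bv|^2\rangle$. Since $S_2\le4U^2$, the upper limit on
$\delta$ ensures $V\le U$. The energy balance gives
$(\alpha+\nu\kappa^{2p})U^2\le\epsilon$. The average of $S_2$ over the box is
$2U^2$, so (a) gives $\kappa U^3\le C\epsilon$. Therefore
\begin{equation}
(\alpha+\nu\kappa^{2p})T\le\eta,\qquad \kappa VT\le\kappa UT\le C\eta .
\label{small}
\end{equation}

Let $\bg=(g_x,g_y)$ be given by the Lemma. Define
\[
R(y,t)=V\sin(\kappa y)\int_0^te^{-\alpha s}ds,\qquad
\Theta(x,y)=(x-R,\,y),\qquad
\bh=\dot R\,\be_x+(\bg+R'g_y\be_x)\circ\Theta,
\]
where the dot and the prime denote $\partial_t$ and $\partial_y$. The map
$\Theta$ preserves area. The field $\bh$ is solenoidal, and its particle paths
are $(X+R(Y,t),Y)$, where $(X,Y)$ is a path of $\bg$. Differentiating these
paths twice and using $\ddot R+\alpha\dot R=0$, we find that $\bh$ satisfies
(\ref{euler}) with pressure $\pi\circ\Theta$ and right-hand side
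\[
\bF=\left[\left(2\dot R'g_y+R''g_y^2-R'\partial_y\pi\right)\be_x
-R'\partial_x\pi\,\be_y\right]\circ\Theta .
\]
Since $\bg$ has zero mean and $|\nabla\bg|\le1/T$, we have
$|\bg|\le C/(\kappa T)$ and $\|\nabla\pi\|\le\|\bg\|/T$. Also
$|\partial_y^nR|\le\kappa^nVT\le C\kappa^{n-1}$. The chain rule and
Poincar\'e's inequality then give
\[
\|\bF\|\le C\kappa V\|\bv\|,\qquad |\nabla\bh|\le C/T,\qquad
\|D\bh\|\le C(\kappa^pV+\|D\bv\|).
\]
As $\bu_2(0)-\bh(0)=\bv-\bg(0)$, (\ref{rel}) and (\ref{small}) imply that at
time $T$
\[
\langle|\bu_1-\bg|^2\rangle+\langle|\bu_2-\bh|^2\rangle
\le C\epsilon T+C(\kappa VUT)^2\le C\eta V^2 .
\]
The term $R'g_y$ has root mean square at most $C\kappa VTU\le C\eta V$. Thus,
at time $T$,
\begin{equation}
\bu_2-\bu_1=\dot R\,\be_x+(\bu_1\circ\Theta-\bu_1)+\boldsymbol{\xi},\qquad
\langle|\boldsymbol{\xi}|^2\rangle\le C\eta V^2 .
\label{sweep}
\end{equation}

Split the error into its average over $x$ and the orthogonal remainder. The
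first term of (\ref{sweep}) belongs to the average and the second to the
remainder. By stationarity and homogeneity, the mean square of the second term
is the average over $y$ of $S_2(R\,\be_x)$. For at least two thirds of the
values of $y$ we have $VT/4\le|R|\le VT$. If this interval lies in the
inertial range, the remainder therefore has root mean square at least
$(c\eta^{1/3}-C\eta^{1/2})V$.

For the average over $x$, let $\boldsymbol{\chi}=\sqrt2\sin(\kappa y)\be_x$
and $m(t)=\langle(\bu_2-\bu_1)\cdot\boldsymbol{\chi}\rangle$, so that
$m(0)=V/\sqrt2$. From (\ref{ns}),
\[
\dot m+(\alpha+\nu\kappa^{2p})m=
\langle(\bu_2\otimes\bu_2-\bu_1\otimes\bu_1):\nabla\boldsymbol{\chi}\rangle .
\]
By Theorem 2, $\delta(t)\le CV$ for $t\le T$, so the right-hand side is at
most $C\kappa UV$ in modulus. By (\ref{small}),
$m(T)^2\ge(1-C\eta)V^2/2$. The $x$-averaged error has mean square at least
$m(T)^2$. Adding the two orthogonal parts, we obtain for small $\eta$
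\[
\delta(T)^2/\delta^2\ge1-C\eta+\left(c\eta^{1/3}-C\eta^{1/2}\right)^2 .
\]
Fix $\eta$ so small that the right-hand side exceeds one, and call this value
$r_0^2$. Since $VT=8\eta\delta^3/\epsilon$, the limits on $\delta$ in
(\ref{two}) can be chosen so that $[VT/4,VT]$ lies in the inertial range.
Then $T_r\le T$ for $r\le r_0$, and (\ref{two}) holds with
$A_-=\ln r/(4\eta)$. $\square$

\medskip
The laws measured in \cite{BM01} for one class of perturbations at one
resolution thus hold as upper bounds for every perturbation at every Reynolds
number, provided the initial reference field has Kolmogorov scaling. That
scaling is a hypothesis here, and it has not been derived from (\ref{ns}).
We have not computed the constants, so the value $G\simeq4.1$ remains a
numerical result. The lower bound in (\ref{two}) concerns the most dangerous
finite error, and does not show that a vanishingly small error reaches the
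size $\sqrt{\epsilon t}$. Proving that would establish spontaneous
stochasticity in the cascade, and it remains open. The other half of Lorenz's
picture, that large scales stay predictable for a time of the order of their
own turnover time, follows from (\ref{lorenz}) without any closure.

\end{document}
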